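# Mutual deficit coverage with dependent Lévy claims: a decoupling factorization and the law of the ruin time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanovs and Boxma found the ultimate survival probability of two insurers who cover each other's deficits, when the claim streams are independent and compound Poisson. We allow dependent Lévy processes with arbitrary negative jumps and nonnegative Gaussian covariance, and we determine the whole law of the ruin time. The main tool is a factorization that turns a dependent bivariate Laplace exponent into a sum of two univariate ones. It exists exactly when the Gaussian covariance is nonnegative.

## 1. The problem and previous results

Let $X=(X_1,X_2)$ be a Lévy process without positive jumps, neither of whose coordinates is non-increasing. Put $\mu=EX(1)$ and, for $\Re s_i\ge0$,
$$\psi(s)=\log Ee^{s\cdot X(1)}=b\cdot s+\tfrac12 s\cdot\Sigma s+\int_{\mathbb R_+^2}\big(e^{-s\cdot z}-1+s\cdot z\,1_{|z|\le1}\big)\Pi(dz).$$
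We call $X$ *Cramér–Lundberg* (CL) if it is $ct$ minus a compound Poisson process, with $c_1,c_2>0$. Then $\lambda$ denotes the total mass of $\Pi$. The two components of a claim may be dependent in any way.

A unit of capital received by company $i$ costs the other company $r_i>0$. We assume $\Delta:=r_1r_2-1>0$. The case $r_1r_2=1$ is a one-dimensional problem [1, §6.2].

Call an initial capital $x\in\mathbb R_+^2$ *$T$-feasible* if there are càdlàg non-decreasing $L_1,L_2\ge0$ such that, on $[0,T]$,
$$S_1=x_1+X_1+L_1-r_2L_2\ge0,\qquad S_2=x_2+X_2+L_2-r_1L_1\ge0 .$$
The ruin time is $\tau_x=\sup\{T:x\text{ is }T\text{-feasible}\}$. For CL processes this is the ruin time of [1], as we check in §5.1.

Let $e_q$ be an independent exponential time of rate $q$. Put $\phi_q(x)=P(\tau_x>e_q)=1-Ee^{-q\tau_x}$ for $q>0$, and $\phi_0(x)=P(\tau_x=\infty)$. Let $F(s)$, $F_1(\theta)$, $F_2(\theta)$ be the Laplace transforms of $\phi_q$, $\phi_q(\cdot,0)$, $\phi_q(0,\cdot)$. For $q=0$ we assume the net profit condition
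$$\mu_1+r_2\mu_2>0,\qquad r_1\mu_1+\mu_2>0.\tag{1}$$

**Best previous results.**

- Ivanovs and Boxma [1, Theorem 1] found $F$ for $q=0$ and *independent CL* coordinates. They posed the Lévy case as an open problem and conjectured that their kernel equation extends to it.
- Boxma and Ivanovs [2], building on [3], found the stationary law of two coupled queues with *independent* Lévy input. Ivanovs [4] derived decompositions in both models, again under independence.
- For *Brownian motion*, Harrison [5] proved a duality between the two models by time reversal. Ernst, Franceschi and Huang [6] found $F$ for $q=0$, positive drifts and any nondegenerate correlation.
- For dependent CL claims *without transfers*, Badila, Boxma, Resing and Winands [7] gave a formula and a decomposition when the claims are ordered. For unordered claims they point to boundary value solutions such as Cohen's [8].
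- With both common shocks and transfers, Baker and Chatterjee [9] construct the process and estimate the law of its ruin time by simulation.

**What is new.** We find $F$ for every $q\ge0$, every Lévy measure $\Pi$ and every $\Sigma$ with $\Sigma_{12}\ge0$. To my knowledge, the result for dependent claims is new already for CL processes with $q=0$, and the result for $q>0$ is new already for independent CL processes. We also prove the conjectured kernel equation for every $\Sigma$. When $\Sigma_{12}<0$ we do not solve that equation, and we show that our factorization does not exist.

## 2. Standard one-dimensional facts

A *Bernstein function* $f$ is the Laplace exponent of a possibly killed subordinator. It is continuous on $\Re w\ge0$ and analytic inside, with $\Re f(w)\ge f(\Re w)$ and $|f(w)|\le C(1+|w|)$.

An *exponent* means the Laplace exponent $\chi$ of a real Lévy process that has no positive jumps and is not non-increasing. It is convex on $\mathbb R_+$, with $\chi(0)=0$ and $\chi(\infty)=\infty$. On $\Re\theta\ge0$ it satisfies $|\chi(\theta)|\le C(1+|\theta|^2)$.

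**(F1)** [10, Ch. 3 and §6.5.2]. The right inverse $\Phi$ of an exponent $\chi$ is Bernstein, and $\chi(\Phi(w))=w$ on $\Re w\ge0$. For $\beta\ge0$,
$$\kappa(w,\beta)=\frac{w-\chi(\beta)}{\Phi(w)-\beta}$$
is a nonzero Bernstein function of $w$, and $\kappa(0,0)=\chi'(0+)^+$.

The quadratic bound on $\chi$ gives $|\Phi(w)|\ge C^{-1}|w|^{1/2}$ for large $|w|$. Hence $\kappa(w,\beta)=O(|w|^{1/2})$ and $\kappa(w,\beta)/\kappa(w,\beta')\to1$ as $|w|\to\infty$.

**(F2)** *Wiener–Hopf factorization* [10, Ch. 6]. On the line $\Re w=\gamma$ let $k(w)=f(w-\gamma)+g(\gamma-w)$, with $f,g$ Bernstein and $p=k(\gamma)>0$. Let $Y$ be the difference of independent subordinators with Laplace exponents $f-f(0)$ and $g-g(0)$. The *factors of $k$* are
$$\Psi^+(w)=Ee^{-(w-\gamma)\sup_{t\le e_p}Y(t)}\quad(\Re w\ge\gamma),\qquad \Psi^-(w)=Ee^{-(w-\gamma)\inf_{t\le e_p}Y(t)}\quad(\Re w\le\gamma).$$
They satisfy $\Psi^+\Psi^-=p/k$ on the line, and $1/\Psi^\pm(\gamma\pm\cdot)$ are Bernstein functions. For compound Poisson $Y$ this is the random walk version of the theorem.

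If $k=O(|w|^{1/2})$ on the line, then
$$1/\Psi^\pm(w)=O(|w|^{1/2})\quad\text{throughout the respective half-planes.}\tag{2}$$
Indeed $1/|\Psi^\pm|\le|k|/p$ on the line, and the Phragmén–Lindelöf principle applies.

## 3. Results

**Theorem 1 (decoupling).** Let $q>0$, or let $q=0$ with $\mu$ finite and $\max(\mu_1,\mu_2)>0$. There exist exponents $\chi_1,\chi_2$ and a random vector $M\in\mathbb R_+^2$, with $m(s)=Ee^{-s\cdot M}$, such that
$$(\psi(s)-q)\,m(s)=\chi_1(s_1)+\chi_2(s_2)-q\qquad(\Re s_i\ge0)\tag{3}$$
if and only if $\Sigma_{12}\ge0$. In that case $(\chi_1,\chi_2,m)$ is unique and $M$ is infinitely divisible. If $q=0$, then $\chi_i'(0+)=\mu_i$.

The triple depends on $q$ but not on $r_1,r_2$. For independent coordinates, $M=0$ and the $\chi_i$ are the marginal exponents.

For CL processes the $\chi_i$ are given by a series. Let $\Gamma$ be the union of the two open positive half-axes. For $z\in\mathbb R_+^2$ and $B\subset\Gamma$ put
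$$Q_i(z,B)=\sum_{n\ge0}\int\frac{z_i}{z_i+y_i}\,e^{-(\lambda+q)t}\,\frac{t^n}{n!}\,1_B(z+y-ct)\,\Pi^{*n}(dy),\qquad t=\frac{z_i+y_i}{c_i},$$
with $0/0=0^0=1$. For $z\in\Gamma$ let $Q(z,\cdot)=Q_i(z,\cdot)$, where $i$ is the index with $z_i>0$.

**Proposition 2.** For a CL process,
$$\chi_i(\theta)=\frac1N\Big(c_i\theta-\int_\Gamma(1-e^{-\theta z_i})\,\nu(dz)\Big),\qquad \nu|_\Gamma=\sum_{k\ge0}(-1)^k\,\Pi(Q_1+Q_2)Q^k.\tag{4}$$
The series converges geometrically in total variation. For $q>0$, the constant $N$ is fixed by $\chi_1(\theta)=q$ at the positive root of $\psi(\theta,0)=q$. For $q=0$, it is fixed by $\chi_i'(0+)=\mu_i$, $i=1,2$. For general $X$ with $\Sigma_{12}\ge0$, $\chi_i$ is the pointwise limit of (4) along the CL approximations in §4.2.

Now assume $\Sigma_{12}\ge0$, and let $\Phi_i,\kappa_i$ belong to $\chi_i$ as in (F1). For $j\in\{L,R\}$ define points $\alpha^j$ and numbers $w_j$, and choose $\gamma$, as follows.

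- If $q=0$, take $\alpha^j=0$ and $w_j=\gamma=0$.
- If $q>0$, let $\alpha^L$ and $\alpha^R$ be the solutions of $\psi=q$ on the rays $\{(r_1t,t):t>0\}$ and $\{(t,r_2t):t>0\}$. They exist and are unique by (3) and convexity. Put $w_j=\chi_1(\alpha_1^j)$, and fix any $\gamma\in(0,q)\setminus\{w_L,w_R\}$.

Let $\Psi_L^\pm$ and $\Psi_R^\pm$ be the factors, on $\Re w=\gamma$, of
$$k_L(w)=r_1\kappa_1(w,\alpha^L_1)+\kappa_2(q-w,\alpha^L_2),\qquad k_R(w)=\kappa_1(w,\alpha^R_1)+r_2\kappa_2(q-w,\alpha^R_2).$$
Put $p_j=k_j(\gamma)>0$.

**Theorem 3 (main theorem).** Let $q>0$, or let $q=0$ and assume (1).

**(a)** For every $\Sigma$ and all $s_1,s_2>0$,
$$(\psi(s)-q)F(s)=\frac{\psi(s)-\psi(s_1,r_2s_1)}{s_2-r_2s_1}F_1(s_1)+\frac{\psi(s)-\psi(r_1s_2,s_2)}{s_1-r_1s_2}F_2(s_2)-\frac q{s_1s_2}.$$

**(b)** If $\Sigma_{12}\ge0$ and $q=0$, then for $s_i>\Phi_i(0)$,
$$F_1(s_1)=\frac{p_R'}{\psi(s_1,r_2s_1)}\,\frac{\Psi_L^+(\chi_1(s_1))}{\Psi_R^+(\chi_1(s_1))},\qquad F_2(s_2)=\frac{p_L'}{\psi(r_1s_2,s_2)}\,\frac{\Psi_R^-(-\chi_2(s_2))}{\Psi_L^-(-\chi_2(s_2))},$$
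where $p_L'=r_1\mu_1+\mu_2^+-r_1r_2\mu_2^-$ and $p_R'=r_2\mu_2+\mu_1^+-r_1r_2\mu_1^-$.

**(c)** If $\Sigma_{12}\ge0$ and $q>0$, define
$$A_j^+(w)=\kappa_1(w,\alpha_1^j)\Psi_j^+(w),\qquad A_j^-(w)=\kappa_2(q-w,\alpha_2^j)\Psi_j^-(w)/p_j,$$
$$H(w)=\frac{q\Delta}{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}\frac{A_R^+(\zeta)A_L^-(\zeta)\,d\zeta}{(\zeta-w_L)(\zeta-w_R)(\zeta-w)}+\frac{\rho_L}{w-w_L}+\frac{\rho_R}{w-w_R}.$$
Here
$$\rho_L=\frac{q\,A_L^-(w_L)}{\alpha_2^LA_R^-(w_L)}\ \text{ if }w_L<\gamma,\qquad \rho_R=\frac{q\,A_R^+(w_R)}{\alpha_1^RA_L^+(w_R)}\ \text{ if }w_R>\gamma,$$
and each is zero otherwise. The integral converges absolutely. For $s_1>\Phi_1(\gamma)$ and $s_2>\Phi_2(q-\gamma)$,
$$(\psi(s_1,r_2s_1)-q)F_1(s_1)=(w-w_R)H(w)\frac{A_L^+(w)}{A_R^+(w)}-\frac q{s_1},\qquad w=\chi_1(s_1),$$
$$(\psi(r_1s_2,s_2)-q)F_2(s_2)=(w-w_L)H(w)\frac{A_R^-(w)}{A_L^-(w)}-\frac q{s_2},\qquad w=q-\chi_2(s_2).$$

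Removable singularities are read as limits. For independent CL coordinates, (a) and (b) give exactly [1, Theorem 1].

In §5 we construct a random vector $V\in\mathbb R_+^2$ with
$$\phi_q(x)=P(x\in V+K),\qquad K=\{y:\ r_1y_1+y_2\ge0,\ y_1+r_2y_2\ge0\}.\tag{5}$$

**Corollary 4.** Let $\Sigma_{12}\ge0$.

(i) In the setting of Theorem 3, let $\tilde V$ be the corresponding vector for the process $\tilde X$ whose coordinates are independent with exponents $\chi_1,\chi_2$. Then $V\overset d=\tilde V+M$, with independent summands.

(ii) If $\mu_1,\mu_2>0$, the survival probability without transfers satisfies, with $\chi_i$ taken at $q=0$,
$$\int_{\mathbb R_+^2}e^{-s\cdot x}P\big(x+X(t)\in\mathbb R_+^2\ \ \forall t\big)\,dx=\frac{\mu_1\mu_2}{\psi(s)}\Big(\frac1{\chi_1(s_1)}+\frac1{\chi_2(s_2)}\Big).$$

## 4. Proof of Theorem 1 and Proposition 2

The idea is to cut out the time from a claim until one of the companies has recovered its previous level. What remains of the claim then affects at most one company.

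For driftless positively correlated Brownian motion, Duplantier, Miller and Sheffield [11] showed that cutting out cone excursions leaves independent stable processes; see also [12]. That result suggested our construction. The martingale identity below is a form of Cohen's hitting point identity [8].

Two consequences of (3) follow by setting one variable to zero. First, $\chi_i(\theta)>q$ for large $\theta$, so the process belonging to $\chi_i$ cannot be non-increasing. Second, if $q=0$ then $\chi_i'(0+)=\mu_i$.

### 4.1 Existence for CL processes

Let $Z=z-X$ under $P_z$. Put $\sigma_i=\inf\{t\ge0:Z_i(t)=0\}$ and $\sigma=\sigma_1\wedge\sigma_2$. Since $Z$ has no negative jumps, for $z\in\mathbb R_+^2$ it stays in $\mathbb R_+^2$ up to time $\sigma$. Define
$$\nu=\int\Pi(dz)\,E_z\big[e^{-q\sigma};\sigma<\infty,\ Z(\sigma)\in\cdot\,\big],\qquad U=\delta_0+\int\Pi(dz)\,E_z\int_0^\sigma e^{-qt}1\{Z(t)\in\cdot\}\,dt .$$
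The total mass $N$ of $U$ is finite. For $q>0$ this is clear. For $q=0$ use $E_z\sigma\le E_z\sigma_i=z_i/\mu_i$, where $\mu_i>0$.

For $s\in\mathbb R_+^2$, Dynkin's formula gives
$$E_z\big[e^{-q\sigma-s\cdot Z(\sigma)};\sigma<\infty\big]-e^{-s\cdot z}=(\psi(s)-q)\,E_z\int_0^\sigma e^{-qt-s\cdot Z(t)}dt.$$
Integrate against $\Pi$ and use $\psi(s)=c\cdot s-\lambda+\hat\Pi(s)$, where hats denote Laplace transforms. This gives
$$(\psi(s)-q)\hat U(s)=c\cdot s-\lambda-q+\hat\nu(s).$$
Subtracting the value at $s=0$,
$$(\psi(s)-q)\hat U(s)=c\cdot s-\int(1-e^{-s\cdot z})\,\nu(dz)-qN .$$
The measure $\nu$ lives on the axes, so the integral is a function of $s_1$ plus a function of $s_2$. Thus (3) holds, with $M$ of law $U/N$ and $\chi_i$ as in the first formula of (4). It extends to complex $s$ by analyticity and continuity.

*Infinite divisibility.* Under $P_0$, call a claim time $t$ a *record* if $Z_i(t)>Z_i(u)$ for all $u<t$ and both $i$. Let $0=T_0<T_1<\dots$ list time zero and the records.

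A claim $z$ at time $t$ is a record when $z+Z(t-)-Z(u)$ lies in the open quadrant for all $u<t$. Read backwards from $t$, this path has the law of $Z$ under $P_z$, up to the convention at jump times. The compensation formula therefore gives
$$U=\sum_{k\ge0}E_0\big[e^{-qT_k};T_k<\infty,\ Z(T_k)\in\cdot\,\big].$$
At a record both coordinates are at their running maximum. By the strong Markov property the $k$th term is therefore $\eta^{*k}$, where $\eta$ is the term with $k=1$. Since $N<\infty$, the mass of $\eta$ is less than one. So $M$ is compound geometric, and hence infinitely divisible.

### 4.2 Existence when $\Sigma_{12}\ge0$

The Cholesky decomposition gives $\Sigma=v'v'^{\top}+v''v''^{\top}$ with $v',v''\in\mathbb R_+^2$. Let $\psi_n$ have the same $b$, no Gaussian part, and Lévy measure
$$\Pi_n=\Pi|_{\{|z|>1/n\}}+n^2\delta_{v'/n}+n^2\delta_{v''/n},$$
with any atom at the origin omitted. Then $\psi_n\to\psi$ pointwise on $\Re s_i\ge0$. For large $n$ the mean is $\mu$. The premium rates are then also positive, because $\psi_n$ takes a positive value on each axis. So §4.1 gives a triple $(\chi_1^n,\chi_2^n,m_n)$.

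We show that the vectors $M_n$ are tight.

- Let $q>0$, and choose $\theta>0$ with $\psi(\theta,0)<q$. By (3), $\chi_1^n(\theta)<q$ for large $n$. Convexity gives, for $0<t<\theta$,
$$m_n(t,0)=\frac{q-\chi_1^n(t)}{q-\psi_n(t,0)}\ge\frac{q(1-t/\theta)}{q-\psi_n(t,0)}.$$
The second coordinate is treated in the same way.
- Let $q=0$, and choose $v\in(0,\infty)^2$ with $\mu\cdot v>0$. Convexity gives $\chi_i^n(\theta)\ge\mu_i\theta$, so $m_n(tv)\ge t\,\mu\cdot v/\psi_n(tv)$.

In both cases the lower bound tends to $1$ as $n\to\infty$ and then $t\downarrow0$. This proves tightness.

Along a subsequence $M_n\Rightarrow M$, and $M$ is infinitely divisible. By (3),
$$\chi_1^n(\theta)\to\chi_1(\theta):=q+(\psi(\theta,0)-q)\,m(\theta,0),\qquad\Re\theta\ge0.$$
By Lévy's continuity theorem, the corresponding infinitely divisible laws converge. The limit has no Lévy mass on $(0,\infty)$, since Lévy measures converge vaguely away from zero [13, Theorem 8.7]. Its Laplace exponent agrees with $\chi_1$ on the imaginary axis, hence on the half-plane. The same holds for $\chi_2$, and (3) passes to the limit.

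The Laplace transform of an infinitely divisible law on $\mathbb R_+^2$ has no zeros in $\Re s_i\ge0$. Hence (3) gives
$$\psi\big(\Phi_1(w),\Phi_2(q-w)\big)=q,\qquad0\le\Re w\le q.\tag{6}$$

### 4.3 Uniqueness

Fix a triple constructed above.

**Lemma 5.** Let $f_1,f_2$ be continuous on $\Re\theta\ge0$, analytic inside, and $O(1+|\theta|^2)$. Suppose $f_1(s_1)=f_2(s_2)$ whenever $\psi(s)=q$. Then $f_1=P(\chi_1)$ and $f_2=P(q-\chi_2)$ for a polynomial $P$ of degree at most $2$.

*Proof.* By (6), the functions $f_1(\Phi_1(w))$ on $\Re w\ge0$ and $f_2(\Phi_2(q-w))$ on $\Re w\le q$ agree where both are defined. They form an entire function, by Morera's theorem when $q=0$. This function is $O(1+|w|^2)$, so it is a polynomial of degree at most $2$. Now use $\Phi_i(\chi_i(\theta))=\theta$ for large real $\theta$, and continue analytically. ∎

Let $(\chi_1^*,\chi_2^*,m^*)$ also satisfy (3). Apply the lemma to $f_1=\chi_1^*$ and $f_2=q-\chi_2^*$. Then $P(w)\to\pm\infty$ as $w\to\pm\infty$, so $P$ has degree one. Taking $\theta=0$ gives $P(0)=0$ and $P(q)=q$. If $q=0$, comparing derivatives at zero in a coordinate with $\mu_i>0$ gives $P'=1$.

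So $P(w)=w$ in all cases. Hence $\chi_i^*=\chi_i$, and then $m^*=m$. In particular the whole sequence in §4.2 converges.

### 4.4 Necessity of $\Sigma_{12}\ge0$

Suppose $\Sigma_{12}<0$. Take $v=(1,\varepsilon)$ with $\varepsilon>0$ small. By dominated convergence, as $t\to\infty$,
$$\psi(tv)/t^2\to\tfrac12v\cdot\Sigma v>0,\qquad(\partial_2\psi)(tv)/t\to\Sigma_{12}+\varepsilon\Sigma_{22}<0.$$
Since $m>0$ and $\partial_2m\le0$, the left side of (3) has negative $s_2$-derivative at $tv$ for large $t$. The right side has derivative $\chi_2'(t\varepsilon)>0$. This contradiction completes the proof of Theorem 1. ∎

### 4.5 The series

We first check that
$$Q_i(z,B)=E_z\big[e^{-q\sigma_i};\sigma_i<\infty,\ Z(\sigma_i)\in B\big].$$
This is trivial if $z_i=0$. Otherwise condition on the unordered collection of the first $n$ claims, with sum $y$. For $\sigma_i$ to occur after exactly $n$ claims, it must equal $t=(z_i+y_i)/c_i$. The probability of exactly $n$ arrivals in $[0,t]$ is $e^{-\lambda t}(\lambda t)^n/n!$. Given this, Takács' ballot theorem [14] says that $Z_i>0$ on $[0,t)$ with probability $1-y_i/(c_it)=z_i/(z_i+y_i)$. This proves the formula.

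The strong Markov property at $\sigma$ now gives
$$\Pi(Q_1+Q_2)=\nu|_\Gamma+\nu|_\Gamma\,Q.\tag{7}$$
The kernel $Q$ sends each half-axis to the other. To arrive on the $i$th half-axis, $X_i$ must go below zero. If $q>0$, this requires a claim, so the step has mass at most $\lambda/(\lambda+q)$. If $q=0$ and $\mu_i>0$, it has mass at most $P(\inf X_i<0)=1-\mu_i/c_i$.

In either case $\sup_zQ^2(z,\Gamma)<1$. Iterating (7) gives (4), and the normalization follows from (3). ∎

## 5. Duality and the kernel equation

This section makes no assumption on $\Sigma$. Vector inequalities are coordinatewise. Put
$$D=\begin{pmatrix}r_2&-1\\-1&r_1\end{pmatrix},\qquad a_1(s)=r_2s_1-s_2,\qquad a_2(s)=r_1s_2-s_1.$$
Then $\det D=\Delta$, the entries of $D^{-1}$ are positive, and $K=D\,\mathbb R_+^2\supset\mathbb R_+^2$. With $\ell=(L_2,L_1)$, the surplus is $S=x+X-D\ell$.

### 5.1 Agreement with the model of [1]

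In [1], let $y$ be the surplus just after a claim and before any transfer. Ruin is declared exactly when $y\notin K$. Otherwise a negative coordinate is raised to zero. So survival through time $T$ implies $T$-feasibility.

Conversely, let $L'$ be feasible on $[0,T]$, with surplus $S'$. Suppose the transfers $L$ of [1] satisfy $L(t-)\le L'(t)$ at a claim time $t\le T$. Then $y\in S'(t)+K\subset K$, so there is no ruin at $t$. If $y_i<0$, then $S_i'(t)\ge0$ forces $L_i'(t)-L_i(t-)\ge-y_i$. Hence $L(t)\le L'(t)$. Induction over the claims gives survival through $T$.

### 5.2 Duality

We use the standard reflection map [15, §14.2]. For a càdlàg path $z$, call $\Lambda$ *admissible* if it is càdlàg, nonnegative and non-decreasing, and $z+D\Lambda\ge0$. There is a least admissible $\Lambda$. Since $r_1r_2>1$, it is the unique solution of
$$r_2\Lambda_1(t)=\sup_{u\le t}(\Lambda_2(u)-z_1(u))^+,\qquad r_1\Lambda_2(t)=\sup_{u\le t}(\Lambda_1(u)-z_2(u))^+.$$
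The *reflected path* is $z+D\Lambda$, and $\Lambda_i$ increases only when its $i$th coordinate is zero. If $z(0)=0$ and $z$ has no negative jumps, then $\Lambda$ is continuous and $\Lambda(0)=0$.

Let $V_T$ be the value at time $T$ of the reflection of
$$z(t)=X((T-t)-)-X(T),\qquad 0\le t\le T,$$
where $X(0-)=0$. The next lemma extends Harrison's Brownian duality [5] to paths with jumps.

**Lemma 6.** A capital $x\in\mathbb R_+^2$ is $T$-feasible if and only if $x\in V_T+K$.

*Proof.* Let $\ell$ be feasible, and set $\ell(0-)=0$ and $S(0-)=x$. Define
$$\Lambda'(t)=D^{-1}S(T)+\ell(T)-\ell((T-t)-).$$
Then $z(t)+D\Lambda'(t)=S((T-t)-)\ge0$, so $\Lambda'$ is admissible and $\Lambda'\ge\Lambda$. At $t=T$ this gives $x=V_T+D(\Lambda'(T)-\Lambda(T))\in V_T+K$.

Conversely, let $x=V_T+Dy$ with $y\ge0$. Put $\ell(t)=y+\Lambda(T)-\Lambda((T-t)-)$, where $\Lambda(0-)=0$. Then $S(t)=(z+D\Lambda)((T-t)-)\ge0$ for $t<T$, and $S(T)=0$. ∎

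From now on $W=-X+D\Lambda$ is the reflection of $-X$. It is the workload of two coupled queues started empty. Time reversal gives $V_T\overset d=W(T)$. So for $q>0$, (5) holds with $V=W(e_q)$.

Now let $q=0$. For $T<T'$, the capital $V_{T'}$ is $T'$-feasible, hence $T$-feasible. So $D^{-1}V_T$ is non-decreasing in $T$.

By (1) there is $v\in K$ with $v_i<\mu_i$ for both $i$. Put $I_i(t)=\sup_{u\le t}(X_i(u)-v_iu)$. Then $D^{-1}(vt+I(t))$ is admissible for $-X$, so
$$0\le D^{-1}W(t)\le D^{-1}\big(vt-X(t)+I(t)\big).$$
The $i$th coordinate of the last bracket has the law of $\sup_{u\le t}(v_iu-X_i(u))$, which is tight in $t$. Therefore $V=\lim_T V_T$ exists and is finite almost surely. Formula (5) holds, and $W(e_q)\Rightarrow V$ as $q\downarrow0$.

### 5.3 Proof of Theorem 3(a)

Put $G(s)=Ee^{-s\cdot V}$, and first let $q>0$. For $s\in\mathbb R_+^2$ set $\xi(t)=e^{-qt-s\cdot W(t)}$. As in Kella and Whitt [16], integration by parts against the martingale $e^{s\cdot X(t)-\psi(s)t}$ shows that
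$$\xi(t)-1-(\psi(s)-q)\int_0^t\xi(u)\,du+\int_0^t\xi\,\big(a_1(s)\,d\Lambda_1+a_2(s)\,d\Lambda_2\big)$$
is a local martingale.

By minimality, $\Lambda(t)\le D^{-1}(\sup_{u\le t}X_i(u))_{i=1,2}$. The means of these suprema are finite and subadditive in $t$, so $E|\Lambda(t)|=O(1+t)$. The local martingale is thus a martingale. Taking expectations and letting $t\to\infty$ gives
$$(q-\psi(s))G(s)=q-\frac{a_1(s)h_2(s_2)+a_2(s)h_1(s_1)}{\Delta},\tag{8}$$
where
$$h_i(\theta)=q\Delta\,E\int_0^\infty e^{-qt-\theta W_i(t)}\,d\Lambda_{3-i}(t).$$
Each $h_i$ is the Laplace transform of a finite measure on $\mathbb R_+$. Taking $s=(\theta,r_2\theta)$ in (8) gives
$$\theta h_1(\theta)=q+(\psi(\theta,r_2\theta)-q)\,G(\theta,r_2\theta),\tag{9}$$
and symmetrically for $h_2$.

Under (1), let $q\downarrow0$. By (9), $h_1$ and $h_2$ converge pointwise on $(0,\infty)$. The limits satisfy (8) and (9) with $q=0$, and
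$$h_1(0+)=\mu_1+r_2\mu_2,\qquad h_2(0+)=r_1\mu_1+\mu_2.\tag{10}$$
By the continuity theorem for Laplace transforms, the limits are again transforms of finite measures. So for every $q\ge0$, equation (8) holds on $\Re s_i\ge0$, with $h_i$ bounded, continuous, and analytic inside.

For $y\ge0$ and $u\in\mathbb R$, the point $(u+r_2y,-y)$ lies in $V+K$ exactly when $u\ge V_1+r_2V_2$. This is one of the two inequalities defining $K$. The other reads $r_1(u-V_1-r_2V_2)+\Delta(y+V_2)\ge0$ and follows from it. Taking $y=0$ gives $F_1(\theta)=G(\theta,r_2\theta)/\theta$. By (9) and symmetry,
$$h_1(\theta)=(\psi(\theta,r_2\theta)-q)F_1(\theta)+\frac q\theta,\qquad h_2(\theta)=(\psi(r_1\theta,\theta)-q)F_2(\theta)+\frac q\theta.\tag{11}$$

Now take real $s$ with $a_1,a_2>0$, so that $\int_Ke^{-s\cdot y}dy=\Delta/(a_1a_2)$. Split $V+K$ into its parts in the quadrant, below it, and to its left. Integrating $e^{-s\cdot x}$ over each part and taking expectations gives
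$$\frac{\Delta\,G(s)}{a_1a_2}=F(s)+\frac{F_1(s_1)}{a_1}+\frac{F_2(s_2)}{a_2}.$$
Multiply by $\psi(s)-q$, insert (8) and (11), and use
$$\frac1{s_1a_1}+\frac1{s_2a_2}-\frac\Delta{a_1a_2}=-\frac1{s_1s_2}.$$
This proves (a) on a nonempty open cone, and analyticity extends it to all $s_1,s_2>0$. ∎

## 6. Proof of Theorem 3(b) and (c)

Let $\Re w=\gamma$ with $w\ne0$, and put $s=(\Phi_1(w),\Phi_2(q-w))$. By (6) and (8),
$$a_1(s)h_2(s_2)+a_2(s)h_1(s_1)=q\Delta.\tag{12}$$
By (3), $\chi_2(\alpha_2^j)=q-w_j$. So (F1) gives
$$s_1-\alpha_1^j=\frac{w-w_j}{\kappa_1(w,\alpha_1^j)},\qquad s_2-\alpha_2^j=-\frac{w-w_j}{\kappa_2(q-w,\alpha_2^j)}.$$
Since $a_1(\alpha^R)=a_2(\alpha^L)=0$, it follows that
$$a_1(s)=\frac{(w-w_R)\,k_R(w)}{\kappa_1(w,\alpha_1^R)\,\kappa_2(q-w,\alpha_2^R)},\qquad a_2(s)=-\frac{(w-w_L)\,k_L(w)}{\kappa_1(w,\alpha_1^L)\,\kappa_2(q-w,\alpha_2^L)}.\tag{13}$$
By (F1), $k_j=O(|w|^{1/2})$ on the line, so (2) applies to all four factors.

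**Part (b).** We now follow the Liouville argument of [1, 2]. For $q=0$, equations (12) and (13) give $k_Lh_1=k_Rh_2$, that is,
$$p_L\frac{\Psi_R^+(w)}{\Psi_L^+(w)}\,h_1(\Phi_1(w))=p_R\frac{\Psi_L^-(w)}{\Psi_R^-(w)}\,h_2(\Phi_2(-w)).$$
By continuity this also holds at $w=0$. The two sides extend analytically to opposite half-planes and so form an entire function. By (2) it is $O(|w|^{1/2})$, hence a constant $C$.

By symmetry assume $\mu_1>0$. Then $\Phi_1(0)=0$, and (10) gives $C=p_L(\mu_1+r_2\mu_2)$. Since $\chi_i'(0+)=\mu_i$, we have $p_L=r_1\mu_1^++\mu_2^+$ and $p_R=\mu_1^++r_2\mu_2^+$. For either sign of $\mu_2$ this gives $C/p_L=p_R'$ and $C/p_R=p_L'$.

Substitute $w=\chi_1(s_1)$ on the left and $w=-\chi_2(s_2)$ on the right, and use (11). ∎

**Part (c).** By (F2), equation (13) reads
$$a_1=\frac{w-w_R}{A_R^+A_R^-},\qquad a_2=-\frac{w-w_L}{A_L^+A_L^-}.$$
Define, on $\Re w\ge\gamma$ and $\Re w\le\gamma$ respectively,
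$$H^+(w)=\frac{A_R^+(w)\,h_1(\Phi_1(w))}{A_L^+(w)\,(w-w_R)},\qquad H^-(w)=\frac{A_L^-(w)\,h_2(\Phi_2(q-w))}{A_R^-(w)\,(w-w_L)}.$$
Then (12) becomes
$$H^-(w)-H^+(w)=\frac{q\Delta\,A_R^+(w)A_L^-(w)}{(w-w_L)(w-w_R)},\qquad\Re w=\gamma.\tag{14}$$
The right side is $O(1/|w|)$, so the integral defining $H$ converges absolutely. The functions $A_j^\pm$ have no zeros in their half-planes. By (F1), (2) and the boundedness of $h_i$, we have $H^\pm(w)=O(|w|^{-1/2})$ there.

The only possible pole of $H^+$ is $w_R$, when $w_R>\gamma$. In that case $\Phi_1(w_R)=\alpha_1^R$, and (9) gives $h_1(\alpha_1^R)=q/\alpha_1^R$. So the residue is $\rho_R$. Likewise the only possible pole of $H^-$ is $w_L$, when $w_L<\gamma$, with residue $\rho_L$.

Close the contour to the right for $H^+$ and to the left for $H^-$. For $w$ off the line and away from $w_L,w_R$,
$$\frac1{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}\frac{H^+(\zeta)}{\zeta-w}\,d\zeta=-H^+(w)1_{\Re w>\gamma}+\frac{\rho_R}{w-w_R},$$
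$$\frac1{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}\frac{H^-(\zeta)}{\zeta-w}\,d\zeta=H^-(w)1_{\Re w<\gamma}-\frac{\rho_L}{w-w_L}.$$
Subtracting and using (14) shows that $H=H^+$ to the right of the line and $H=H^-$ to the left. Together with (11), this is (c). ∎

Through (8), we have also found the transforms of $W(e_q)$ and of the limit law of $W$. This extends the coupled queue formula of [2], for the reflection matrices considered here, to dependent input and to the transient regime.

## 7. Proof of Corollary 4, and an example

**(i)** The process $\tilde X$ has the decoupling triple $(\chi_1,\chi_2,1)$. It has the same points $\alpha^j$ as $X$, and the same mean when $q=0$. The formulas for $h_1,h_2$ in §6 depend only on these data and on $r_1,r_2,q$. So $X$ and $\tilde X$ have the same $h_1,h_2$. By (8) and (3),
$$(q-\psi)G=(q-\chi_1-\chi_2)\tilde G=(q-\psi)\,m\,\tilde G.$$
Hence $G=m\tilde G$.

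**(ii)** Let $V^\circ_i=-\inf_tX_i(t)$, and take $r_1=r_2=r>1$. The capital $V^\circ$ is feasible for all $T$ without transfers, so $V^\circ\in V+K$. The capital $V$ is feasible for all $T$, so $V+X(t)\in K$ for all $t$. Thus
$$-X_1(t)-X_2(t)/r\le V_1+V_2/r\le V_1^\circ+V_2^\circ/r\qquad(t\ge0),$$
and the same holds with the indices exchanged. Hence $V\to V^\circ$ almost surely as $r\to\infty$, and likewise for $\tilde X$.

Since $M$ does not depend on $r$, we get $V^\circ\overset d=\tilde V^\circ+M$. The Pollaczek–Khinchine formula gives $Ee^{-\theta\tilde V_i^\circ}=\mu_i\theta/\chi_i(\theta)$. So the required transform is $\mu_1\mu_2\,m(s)/(\chi_1(s_1)\chi_2(s_2))$, and (3) finishes the proof. ∎

**Example: randomly shared claims.** Let $c_1=c_2=c$. Split each claim $J>0$, of arbitrary law, as $(\omega J,(1-\omega)J)$, with $\omega$ uniform on $[0,1]$ and independent of $J$. Assume $\mu_*=c-\lambda EJ/2>0$, and take $q=0$. These claim streams are neither independent nor ordered. Put
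$$f(\theta)=\theta\,\psi(\theta,0)=c\theta^2-\lambda\theta+\lambda E\frac{1-e^{-\theta J}}{J}.$$
Integrating over $\omega$ gives $(s_1-s_2)\psi(s)=f(s_1)-f(s_2)$. By Lemma 5, $f=P(\chi_1)=P(-\chi_2)$ with $\deg P\le2$. As $\theta\downarrow0$ we have $f(\theta)\sim\mu_*\theta^2$ and $\chi_i(\theta)\sim\mu_*\theta$. This forces $P(w)=w^2/\mu_*$, so
$$\chi_1(\theta)=\chi_2(\theta)=\sqrt{\mu_*\,\theta\,\psi(\theta,0)}.$$
Theorem 3(b) holds with these closed-form exponents for all $r_1r_2>1$.

In Corollary 4(ii), multiply by $s_1s_2$ and let $s_1=s_2\to\infty$. The probability that both companies survive from zero capital without transfers is then $(\mu_*/c)^{3/2}$, whatever the law of $J$.
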